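# Shifting time: a short proof that autonomous Hamiltonian diffeomorphisms are nowhere dense

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sugimoto proved that, on every closed or convex symplectic manifold, the non-autonomous Hamiltonian diffeomorphisms contain a set that is open and dense in Hofer's metric. We give a short proof of his theorem, including its $C^0$ and $C^\infty$ assertions. The point is that a Hamiltonian close to a time-independent function is close to all of its own time shifts. On closed manifolds the proof is a parity count in one low-energy moduli space, with no Floer homology and no virtual techniques.

## 1. Introduction

Let $(M,\omega)$ be a connected symplectic manifold of dimension $2n>0$. Let $\mathrm{Ham}$ be the group of time-one maps $\phi_H$ of 1-periodic Hamiltonians compactly supported in the interior of $M$. Let $\mathrm{Aut}\subset\mathrm{Ham}$ consist of the maps generated by time-independent Hamiltonians. Hofer's bi-invariant metric $d$ is induced by
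$$\|H\|=\int_0^1(\max H_t-\min H_t)\,dt .$$
We call $M$ *convex* if it is exhausted by compact codimension-zero submanifolds $M_1\subset M_2\subset\cdots$, each with nonempty boundary and an outward Liouville field near that boundary.

**Theorem A** (Sugimoto [Su, Theorem 1.2]). *Let $W\subset\mathrm{Ham}$ be the complement of the Hofer closure of $\mathrm{Aut}$, so that $W$ is Hofer-open and disjoint from $\mathrm{Aut}$.*

1. *If $M$ is closed, then $W$ is Hofer-dense and $C^0$-dense, and $\mathrm{Ham}\setminus\mathrm{Aut}$ is $C^\infty$-dense.*
2. *If $M$ is convex, then $W$ is Hofer-dense and $C^\infty$-dense.*

As in [Su], part 1 does not claim that $W$ is $C^\infty$-dense.

A *cycle* of $\phi\in\mathrm{Ham}$ will mean a periodic point $p$ of minimal period $k\ge2$. If $M$ is convex, we also require its $k$-periodic Hamiltonian orbit to be contractible. This does not depend on the Hamiltonian, since two choices differ by a loop of diffeomorphisms fixing an open set. The cycle is *nondegenerate* if $1$ is not an eigenvalue of $d\phi^k(p)$. We deduce Theorem A from the following criterion.

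**Theorem B.** *Let $M$ be closed or convex. If $\phi$ has a nondegenerate cycle, then $d(\phi,\mathrm{Aut})>0$.*

### Previous work

Polterovich and Shelukhin [PS] proved that $W$ is $C^\infty$-dense when $M$ is closed and symplectically aspherical. They introduced the *spectral spread*, an invariant built from loop rotation on filtered Floer homology.

Sugimoto's proof extends this invariant to general manifolds using virtual techniques. He shows that it is independent of the generating Hamiltonian and vanishes on $\mathrm{Aut}$. He produces periodic orbits using local Floer homology and the symplectic homology of balls, and he makes a separate estimate along the exhaustion in the convex case.

Later work on the distance to $\mathrm{Aut}$, such as [Kh, Wa, PS2], treats particular classes of manifolds. I know of no other proof of Theorem A.

### What is new

The contribution is the proof.

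* No invariant of Hamiltonian diffeomorphisms is constructed. The spectral spread and its properties are replaced by inequality (3) and one continuation argument.
* The lower bound in Theorem B comes from one orbit and does not involve the exhaustion. The closed and convex cases therefore use the same criterion.
* Both Floer homology computations disappear. Cycles come from a rotation, from Poincaré recurrence, and from Lyapunov's centre theorem.
* No Floer complex, gluing, orientation or virtual count is used if $M$ is closed, or if $M$ is convex and $\omega(\pi_2(M))$ is discrete.

A general convex manifold can contain arbitrarily small holomorphic spheres. For that case only, Section 5 replaces the parity count by a short calculation with the standard continuation maps, whose construction does use virtual counts. No result of [Su] or [PS] is used.

### Credit for ideas

Playing the $\mathbb Z/k$ symmetry of an iterate against the circle symmetry of an autonomous flow is the idea of [PS], who attribute it to Seidel. Time-shifted Floer data appear in [Su], with an estimate in terms of $\max|\partial_tH|$. Our linear interpolation gives an estimate in Hofer's norm instead. Section 2 streamlines perturbations from [Su].

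Working below the bubbling threshold goes back to Gromov [Gr] and Chekanov [Ch]; see [Us, AM] for related persistence results. Lemma 2 is a crossing-energy estimate of a familiar kind; compare [He].

## 2. Theorem B implies Theorem A

**Lemma 1.** *A map $\phi$ with a cycle is a limit, both in $C^\infty$ and in Hofer's metric, of maps with a nondegenerate cycle.*

*Proof.* Let $p$ be a cycle of period $k$, and put $A=d\phi^k(p)$. Take a Darboux ball about $p$ that misses the rest of its $\phi$-orbit. Cut off a small quadratic Hamiltonian in this ball. Its time-one map $g$ fixes $p$, and $S=dg(p)$ can be any symplectic matrix near $1$.

The point $p$ is a cycle of $g\phi$, and $d(g\phi)^k(p)=SA$. The real-analytic function $S\mapsto\det(SA-1)$ on the connected group $\mathrm{Sp}(2n)$ is nonzero at $-A^{-1}$. Hence it is nonzero at matrices arbitrarily near $1$. ∎

By Lemma 1 and Theorem B, it suffices to approximate by maps with a cycle.

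**Convex $M$.** Given $\phi_H$, choose a Darboux ball disjoint from the support of $H$. Let $r_t$ be the flow of a function supported in this ball and equal to $\pi|z|^2$ near its centre. Near the centre, $r_{1/k}\phi_H$ is the rotation $z\mapsto e^{2\pi i/k}z$, so it has a cycle for $k\ge2$. As $k\to\infty$, it tends to $\phi_H$ in $C^\infty$ and in Hofer's metric. This proves part 2.

**Closed $M$: Hofer and $C^0$ density.** The preceding construction handles $\phi=\mathrm{id}$. Otherwise, in a fixed Darboux chart, take an open ball $U$ of small radius $r$ with $\phi(U)\cap U=\emptyset$. By Poincaré recurrence, some $p\in U$ returns to $U$. Let $q=\phi^k(p)$ be its first return, so $k\ge2$.

Cutting off a linear Hamiltonian gives a map $g$ supported in $U$, with $g(q)=p$ and $d(g,\mathrm{id})=O(r^2)$. Then $p$ is a cycle of $g\phi$. As $r\to0$, the map $g\phi$ tends to $\phi$ in $C^0$ and in Hofer's metric.

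**Closed $M$: $C^\infty$ density of $\mathrm{Ham}\setminus\mathrm{Aut}$.** We need only approximate a map $\phi_F\in\mathrm{Aut}$. Perturb $F$ slightly near a minimum so that, in suitable Darboux coordinates, its quadratic part is $\sum\alpha_j|z_j|^2$, with all $\alpha_j>0$ and $\alpha_1$ strictly the largest.

No ratio $\alpha_j/\alpha_1$ with $j>1$ is an integer. Under this condition, Lyapunov's centre theorem [MHO] gives a nonconstant periodic orbit of $F$, of minimal period $T$ say. Choose $\lambda$ arbitrarily near $1$ with $\lambda/T\in\mathbb Q\setminus\mathbb Z$. Every point of this orbit is a cycle of $\phi_{\lambda F}$. This proves part 1. ∎

## 3. An energy gap

### Standard facts

Fix $k\ge2$. Let $N=M$ in the closed case, and let $N$ be one of the $M_m$ in the convex case. We use the convention $\omega(X_H,\cdot)=-dH$.

Let $H$ be a 1-periodic Hamiltonian on $N$, and $J$ a 1-periodic family of compatible almost complex structures. Call $(H,J)$ *admissible* if:

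* all $k$-periodic orbits of $H$ are nondegenerate;
* near $\partial N$, both are independent of time, $J$ is of contact type, and $H$ is a positive multiple of the Liouville collar coordinate, so small that there are no $k$-periodic orbits there.

The maximum principle then keeps all curves below away from $\partial N$ [Vi].

Consider Floer's equation
$$\partial_su+J_{s,t}(u)\big(\partial_tu-X_{K_{s,t}}(u)\big)=0,\qquad u:\mathbb R\times\mathbb R/k\mathbb Z\to N. \tag{1}$$
The data equal admissible pairs $(H^\pm,J^\pm)$ for $\pm s\gg0$, and are independent of $s$ near $\partial N$. A solution of finite energy $E(u)=\iint|\partial_su|^2$ converges at its ends to orbits $y^\pm$. Define its *weight* by
$$e(u)=\int u^*\omega+\int_0^kH^-_t(y^-(t))\,dt-\int_0^kH^+_t(y^+(t))\,dt .$$
The weight depends only on the homotopy class of $u$ relative to its ends, and
$$E(u)=e(u)+\iint(\partial_sK)(u)\,ds\,dt. \tag{2}$$

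A solution is *trivial* if it is independent of $s$. A *trajectory* is a possibly broken solution with sphere bubbles attached. Its energy and weight are the sums over its components, each sphere contributing its area to both.

We use these classical facts [MS, Sa, Si, Sm].

* **Compactness.** For smoothly converging data as above, trajectories of bounded energy subconverge to a trajectory. If the limit is a single cylinder without bubbles, the convergence is uniform. It is then also in $W^{1,4}$ if the data at the ends are fixed.
* **Fredholm property.** With prescribed limits, (1) defines a smooth Fredholm section over a manifold of $W^{1,4}$ maps. For $s$-independent data, its linearization at a trivial solution is invertible.
* **Mod 2 degree.** Suppose a smooth family of such sections of index zero, parametrized by $[0,1]$, has compact total zero set and is transverse at $0$ and $1$. Then the numbers of zeros at $0$ and $1$ have the same parity.
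* **Monotonicity.** In a region of bounded geometry there is $a>0$ with the following property. A nonconstant holomorphic curve through the centre of a small ball of radius $r$, and proper in that ball, has area at least $ar^2$ there.

### The gap

Call a $k$-periodic orbit $x$ of an admissible pair $(H,J)$ **$c$-isolated** if the following all have energy at least $c$:

* nontrivial solutions of (1) for $(H,J)$ with an end at $x$;
* nonconstant $J_t$-holomorphic spheres through $x(t)$, for any $t$.

A trajectory of $(H,J)$ with an end at such an orbit and energy less than $c$ must be the trivial cylinder.

**Lemma 2.** *Let $p$ be a nondegenerate fixed point of a symplectomorphism $f$ of $M$. Let $I_t$, $t\in\mathbb R$, be a smooth family of compatible almost complex structures. There are a closed ball $B$ about $p$ and a constant $c>0$ with the following property.*

*Let $(H,J)$ be admissible on any $N$ containing $B\cup f(B)$ in its interior, and let $h_t$ be the flow of $H$. Suppose that, on $B$, the map $h_k$ and the family $h_t^*J_t$, $-1\le t\le k+1$, are sufficiently $C^\infty$-close to $f$ and $I_t$. Then the unique $k$-periodic orbit $x$ starting in $B$ is $c$-isolated.*

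*Proof.* Use Darboux coordinates centred at $p$. Choose a ball $B=B_{3\rho}$ so small that $f(B)$ lies in the chart and $p$ is the only fixed point in $B$. Put
$$\mu=\min_{|q|=\rho}|f(q)-q|>0 .$$
These properties and the estimates below persist under small perturbations of $f$ and $I$ on $B$. So we write $h_k=f$ and $h_t^*J_t=I_t$.

A $J_t$-sphere through $x(t)$, with $0\le t\le k$, corresponds under $h_t$ to an $I_t$-sphere through $p$. Monotonicity in $B$ bounds its area from below.

Now let $u$ be a solution with an end at $x$. Write $u(s,t)=h_t(v(s,t))$, where $v:\mathbb R^2\to N$. Then
$$\partial_sv+I_t(v)\partial_tv=0,\qquad f(v(s,k))=v(s,0),\qquad E(u)=\int_{\mathbb R\times[0,k]}v^*\omega .$$

*Claim.* If $E(u)$ is small enough, then $|\partial_tv(z)|<\min(\rho,\mu)/k$ whenever $z\in\mathbb R\times[0,k]$ and $v(z)\in B_{2\rho}$.

The graph of $v$ is holomorphic for $i\oplus I_t$. Let $D_r$ be the disc of small radius $r$ about $z$, and suppose $v(D_r)\not\subset B$. Then the graph over $D_r$ crosses the shell $B\setminus B_{2\rho}$. It therefore passes through the centres of at least $\rho/(4r)$ disjoint $r$-balls in $D_{2r}\times B$. Monotonicity gives
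$$a\rho r/4\le 4\pi r^2+E(u).$$
Fix $r$ so small that the left side exceeds $8\pi r^2$. Then $E(u)<4\pi r^2$ forces $v(D_r)\subset B$. Solutions $D_r\to B$ with energy tending to zero cannot bubble, so they subconverge in $C^\infty_{\rm loc}$ to constants. This proves the claim, with a threshold that depends only on the data on $B$.

Assume that $E(u)$ is below this threshold, and put $\gamma(s)=v(s,k)$. If $|\gamma(s)|\le\rho$, the claim shows that the path $v(s,\cdot)|_{[0,k]}$ stays in $B_{2\rho}$ and has length less than $\mu$. Its endpoints are $f(\gamma(s))$ and $\gamma(s)$, so $|\gamma(s)|\ne\rho$.

Since $\gamma$ tends to $p$ at one end, it follows that $|\gamma(s)|<\rho$ for all $s$. Hence $v(\mathbb R\times[0,k])\subset B$, and both ends of $v$ tend to $p$. If $\theta$ is a primitive of $\omega$ in the chart, Stokes' theorem gives
$$E(u)=\int_\gamma(f^*\theta-\theta)=0,$$
because $f^*\theta-\theta$ is exact on $B$. So $u$ is trivial. ∎

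## 4. Shifting time

**Proposition 3.** *Let $(H,J)$ be admissible, and let $x$ be a $c$-isolated $k$-periodic orbit with $x(1)\ne x(0)$. Assume that either*

*(i) every nonconstant $J_t$-holomorphic sphere has area at least $c$, or*

*(ii) $x$ is contractible.*

*Then $\|H-F\|\ge c/(2k)$ for every time-independent function $F$ on $N$.*

*Proof.* Suppose that $\kappa:=k\|H-F\|<c/2$. For $\tau\in[0,1]$, put
$$H^\tau_t=H_{t+\tau},\qquad J^\tau_t=J_{t+\tau},\qquad x_\tau(t)=x(t+\tau).$$
Shifting $t$ shows that $x_\tau$ is $c$-isolated for $(H^\tau,J^\tau)$. Note that $H^1=H^0$, whereas $x_1\ne x_0$.

Because $F$ is independent of time, for all $\sigma,\tau$ we have
$$\int_0^k\max(H^\tau_t-H^\sigma_t)\,dt\le\int_0^k\big[\max(H_{t+\tau}-F)-\min(H_{t+\sigma}-F)\big]\,dt=\kappa. \tag{3}$$

Fix a smooth nondecreasing function $\beta(s)$, equal to $0$ for $s\le-1$ and to $1$ for $s\ge1$. By *equation $[\sigma,\tau]$* we mean (1) with
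$$K_{s,t}=(1-\beta(s))H^\sigma_t+\beta(s)H^\tau_t,\qquad J_{s,t}=J_{t+(1-\beta(s))\sigma+\beta(s)\tau}.$$
By (2) and (3), its trajectories satisfy
$$E\le e+\kappa,\qquad\text{and}\qquad E=e\ \text{ for equations }[0,0]\text{ and }[0,1]. \tag{4}$$

The cylinder
$$w_{\sigma\tau}(s,t)=x\big(t+(1-\beta(s))\sigma+\beta(s)\tau\big)$$
joins $x_\sigma$ to $x_\tau$ and has weight zero. Indeed, it factors through a curve, and $\int_0^kH_t^\tau(x_\tau(t))\,dt$ does not depend on $\tau$.

Now assume (i); case (ii) is finished in Section 5. Let $\mathcal M$ be the space of pairs $(\tau,u)$, where $u$ solves equation $[0,\tau]$, joins $x_0$ to $x_\tau$, and is homotopic to $w_{0\tau}$ relative to its ends. The substitution $\tilde u(s,t)=u(s,t-\tau\beta(s))$ makes the limits and the data at both ends independent of $\tau$. Thus $\mathcal M$ is the zero set of a smooth family of Fredholm sections.

*The space $\mathcal M$ is compact.* By (4), its elements have energy at most $\kappa<c$. Each $J_{s,t}$ is one of the $J_t$, so (i) excludes bubbling. Breaking is excluded because $x_0$ and $x_\tau$ are $c$-isolated.

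*At $\tau=0$ and $\tau=1$ every element is trivial,* since (4) gives $E=0$. At $\tau=0$ there is exactly one element, the trivial cylinder over $x$. Its linearization is invertible, so the family has index zero. At $\tau=1$ there is none, because $x_1\ne x_0$.

This contradicts the invariance of the mod 2 degree. ∎

### Proof of Theorem B

Let $p$ be a nondegenerate cycle of $\phi$, of period $k$. Choose a smooth family of compatible almost complex structures on $M$ with $I_{t+1}=\phi^*I_t$. Take $B$ and $c$ from Lemma 2 for $f=\phi^k$.

If $M$ is closed, decrease $c$ below the area of every nonconstant $I_t$-sphere, $0\le t\le1$. If $M$ is convex and $\omega(\pi_2(M))$ is discrete, decrease $c$ below every positive element of that group. The constant $c$ is now fixed.

Suppose that $d(\phi,\phi_F)<\varepsilon$, where $F$ is independent of time and has flow $\psi_t$. Write $\phi=\phi_F\phi_G$ with $\|G\|<\varepsilon$. After reparametrizing time, we may assume $G_t=0$ for $t$ near $0$ and $1$. Then
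$$H_t=F+G_t\circ\psi_t^{-1}\qquad(0\le t\le1)$$
extends to a smooth 1-periodic Hamiltonian. It generates $\phi$, and $\|H-F\|<\varepsilon$.

Its flow satisfies $h_{t+1}=h_t\phi$, so the family $J_t=(h_t)_*I_t$ is 1-periodic. By construction, $h_k=f$ and $h_t^*J_t=I_t$, whatever $F$ and $G$ are.

In the convex case, choose $N=M_m$ whose interior contains $B\cup f(B)$ and the supports of $F$ and $H$. Make $J$ time-independent and of contact type near $\partial N$, changing it only in a collar disjoint from these sets. This does not affect $h_t^*J_t$ on $B$.

An arbitrarily $C^\infty$-small change of $H$ now makes $(H,J)$ admissible: add a small slope at $\partial N$, if there is a boundary, and use the genericity of nondegenerate $k$-periodic orbits [Ro]. The inequality $\|H-F\|<\varepsilon$ persists, and so does the nondegenerate cycle. By Lemma 2, its orbit is $c$-isolated.

If $M$ is closed, hypothesis (i) holds, because $J_t$ is symplectically conjugate to $I_t$. It also holds if $M$ is convex and $\omega(\pi_2(M))$ is discrete. For every convex $M$, hypothesis (ii) holds. So Proposition 3 gives $\varepsilon>c/(2k)$, and therefore
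$$d(\phi,\mathrm{Aut})\ge c/(2k)>0.\qquad∎$$

## 5. Small spheres: case (ii) of Proposition 3

We keep the notation of Section 4, including the assumption $\kappa<c/2$.

Let $\Lambda$ be the field of series $\sum a_iT^{e_i}$ with $a_i\in\mathbb Q$ and $e_i\to+\infty$. Let $\nu$ denote the least exponent of a series, with $\nu(0)=\infty$.

We use the standard chain-level construction of Floer theory. See [FO, LT] and [Pa, §10] for closed manifolds, and [Pi] for convex domains. For each $\tau$, it gives a differential $\partial$ on the $\Lambda$-vector space with basis the contractible $k$-periodic orbits of $H^\tau$. Equation $[\sigma,\tau]$ gives a chain map $\Phi_{\sigma\tau}$, and
$$\Phi_{0\tau}-\Phi_{\sigma\tau}\Phi_{0\sigma}=\partial P+P\partial. \tag{5}$$
Here $P$ is defined by a family of equations (1) with Hamiltonians
$$H^0+\beta_1(s)(H^\sigma-H^0)+\beta_2(s)(H^\tau-H^\sigma),$$
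where $\beta_1$ and $\beta_2$ increase from $0$ to $1$.

The coefficient of $T^e$ in a matrix entry of $\partial$, $\Phi$ or $P$ is the virtual count of the corresponding trajectories of weight $e$; for $\partial$, the trivial cylinder is excluded. We need only two properties of this count. It is $0$ if there are no such trajectories. It is $\pm1$ if the only one is a cylinder with invertible linearization.

By (2) and (3), the entries of $\Phi_{\sigma\tau}$ have $\nu\ge-\kappa$, and those of $P$ have $\nu\ge-2\kappa$. Since $x_\tau$ is $c$-isolated, the entries of $\partial$ from or to $x_\tau$ have $\nu\ge c$.

*Claim.* There is $\delta>0$ such that, for $|\sigma-\tau|<\delta$, every trajectory of $[\sigma,\tau]$ that ends at $x_\tau$ and has weight at most $c/2$ starts at $x_\sigma$ and has weight $0$.

Otherwise, take counterexamples with $\sigma_i,\tau_i\to\tau_*$. By (4), their energies are at most $c/2+\kappa<c$. They subconverge to a trajectory of $(H^{\tau_*},J^{\tau_*})$ ending at $x_{\tau_*}$, which must be the trivial cylinder. So for large $i$ they are uniformly close to that cylinder. The orbits of $H^{\sigma_i}$ are shifts of the finitely many orbits of $H$, so the counterexamples start at $x_{\sigma_i}$. They are also homotopic to $w_{\sigma_i\tau_i}$, and hence have weight $0$. This contradiction proves the claim.

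Now consider the matrix entry
$$b(\tau)=\langle\Phi_{0\tau}x_0,x_\tau\rangle\in\Lambda .$$
By (4) and the endpoint analysis in Section 4, $\nu(b(0))=0$ and $\nu(b(1))>0$. For $|\sigma-\tau|<\delta$, equation (5) gives
$$b(\tau)=\sum_y\langle\Phi_{\sigma\tau}y,x_\tau\rangle\,\langle\Phi_{0\sigma}x_0,y\rangle+\langle(\partial P+P\partial)x_0,x_\tau\rangle .$$

* The last term has $\nu\ge c-2\kappa>0$.
* By the claim, each summand with $y\ne x_\sigma$ has $\nu\ge c/2-\kappa>0$.
* By the claim, the summand with $y=x_\sigma$ has $\nu\ge\nu(b(\sigma))$.

Thus $\nu(b(\sigma))>0$ implies $\nu(b(\tau))>0$. Going from $1$ to $0$ in finitely many steps shorter than $\delta$ gives $\nu(b(0))>0$, a contradiction.

This completes the proof of Proposition 3, and with it the proofs of Theorems B and A. ∎
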